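\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\dn}{\mathrm{dn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\begin{document}

\title{Solitary waves of Bose-Einstein condensed atoms in rings of finite length and finite width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toroidal traps have a finite width, whereas the known solitary waves of a condensate in a ring solve a one-dimensional equation. We determine when that description is exact. For any circumference $L$ and any uniform cross section, the one-dimensional waves are the states of lowest energy at every angular momentum if and only if $\Lambda\xi_d^2\ge 1/2$. Here $\Lambda$ is the first nonzero Neumann eigenvalue of the cross section, and $\xi_d$ is the coherence length at the peak density of the dark wave, which we give in closed form. In an arbitrary transverse trap, and for any positive-semidefinite interaction, the dark wave still moves with velocity $\pi\hbar/(ML)$. At that rotation velocity it is the exact barrier for a phase slip if and only if one linear eigenvalue inequality holds.
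\end{abstract}
\maketitle

\section{Introduction}

Dark solitary waves on an infinite line have been known since the work of Tsuzuki \cite{Ts} and of Zakharov and Shabat \cite{ZS}. Their periodic counterparts became relevant with the observation of persistent currents in toroidal traps \cite{Ryu}. Carr {\it et al.\/} \cite{Carr} found the static waves on a ring. Smyrnakis {\it et al.\/} \cite{SMKJ} found the traveling ones, and obtained the lowest velocity $\pi\hbar/(ML)$, reached by the dark wave, for atoms of mass $M$ in a ring of any circumference $L$. These waves have been identified with the mean-field yrast states, i.e., the states of lowest energy at given angular momentum \cite{KCU,JSMK}. Their stability is studied in Ref.\,\cite{GH}, and Ref.\,\cite{KLT} gives numerical evidence that they are global minimizers. These studies of the waves are all one-dimensional.

In a wide system a planar wave is unstable to bending \cite{KT,TCD}. The rigorous results on the width at which it ceases to be a global minimizer concern infinitely long channels. De Laire, Gravejat, and Smets \cite{dLGS} proved that a critical width exists for each momentum, without determining it (see also Ref.\,\cite{MM}). Aftalion and Nguyen \cite{AN} found the critical width for the static soliton in a strip and in a circular cylinder, both as a minimizer and as a mountain pass, among states with imposed reflection symmetries. Gravejat and Parmeshwar \cite{GP} have recently constructed the waves that bifurcate from moving solitons in a strip.

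In the present study we restore the transverse degrees of freedom in the problem of Ref.\,\cite{SMKJ}. For a uniform cross section we find the necessary and sufficient condition for the whole branch of one-dimensional waves to consist of yrast states. It holds for every length and coupling, no symmetry is imposed, and the threshold itself is included. The finite length is the main difficulty. On a ring, the energy with which a wave binds transversely excited atoms depends on its velocity, and one must show that it is largest for the dark wave. We obtain this from an inequality for the bands of the Lam\'e operator.

We then allow an arbitrary transverse trap, such as a harmonic one, and a nonlocal interaction, where no explicit solutions are available. We give an exact criterion for the dark wave to be the lowest barrier between two persistent currents, a role usually assigned to it within a one-dimensional approximation \cite{LA}. We also extend the one-dimensional velocity bound of Ref.\,\cite{SMKJ} to all these interactions.

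Section II formulates the problem and states the first result. Section III establishes the properties of the one-dimensional waves that we need, and Sec.\,IV contains the proof. Large and small rings are examined in Sec.\,V, general traps and interactions in Sec.\,VI, and Sec.\,VII is a summary.

\section{Formulation of the problem}

We set $\hbar=M=1$ and $L=2\pi$, so that $\pi\hbar/(ML)=1/2$, and we neglect the curvature of the ring. The order parameter $\Phi(x,y)$ is $2\pi$-periodic in $x$. The transverse coordinate $y$ ranges over a cross section $\Omega$ of dimension one or two. This is either a bounded connected Lipschitz domain with Neumann boundary conditions, or a flat torus. We denote by $\Lambda$ the lowest nonzero eigenvalue of $-\nabla_y^2$, and by $\langle\cdot\rangle_\Omega$ the average over $\Omega$. The energy, atom number, and angular momentum are
\begin{equation}
\cE[\Phi]=\int_0^{2\pi}\Big\langle \tfrac12|\nabla\Phi|^2+\tfrac g2|\Phi|^4\Big\rangle_\Omega dx,\qquad
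N=\int_0^{2\pi}\langle|\Phi|^2\rangle_\Omega\,dx,\qquad
\ell N={\rm Im}\int_0^{2\pi}\langle\Phi^*\partial_x\Phi\rangle_\Omega\,dx .
\end{equation}
Here $g>0$ is the one-dimensional coupling, called $U_0$ in Ref.\,\cite{SMKJ}, and the mean density is $\bar n=N/L$. An yrast state minimizes $\cE$ at given $N$ and $\ell$. Let $e(\ell)$ be the minimum among states independent of $y$, and let
$N_\perp=\int\langle|\Phi-\langle\Phi\rangle_\Omega|^2\rangle_\Omega\,dx$
be the number of transversely excited atoms.

Let $K(m)$ and $E(m)$ be the complete elliptic integrals. We define $m_d$ and $\Lambda_c$ by
\begin{equation}
K(m_d)\,[K(m_d)-E(m_d)]=\frac{gNL}{4},\qquad
\Lambda_c=\frac{4m_dK(m_d)^2}{L^2}.
\label{Lc}
\end{equation}
We will see that $\Lambda_c=gn_d=1/(2\xi_d^2)$, where $n_d$ is the peak density of the dark wave and $\xi_d$ is the corresponding coherence length.

\medskip\noindent{\bf Result 1.} {\it (a) If $\Lambda\ge\Lambda_c$, every state satisfies
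\begin{equation}
\cE[\Phi]\ge e(\ell)+\tfrac12(\Lambda-\Lambda_c)N_\perp .
\label{main}
\end{equation}
For every $\ell$ the yrast state is unique up to a translation and a phase, and it is independent of $y$. It is a plane wave for integer $\ell$, and otherwise it is a wave of Ref.\,\cite{SMKJ} with a single density notch.

(b) If $\Lambda<\Lambda_c$, no yrast state with half-integer $\ell$ is independent of $y$.}
\medskip

In a frame moving with velocity $u$ we use $\psi=e^{-iux}\Phi$, for which
\begin{equation}
\psi(x+2\pi,y)=e^{-2\pi iu}\psi(x,y),\qquad \cE[\psi]=\cE[\Phi]-u\ell N+\tfrac12u^2N .
\label{bc}
\end{equation}
A traveling wave is a solution of $H_*\psi_*=\mu\psi_*$ with this boundary condition, where $H_*=-\frac12\nabla^2+g|\psi_*|^2$. For any $\psi$ with the same norm and boundary condition, expanding the square gives
\begin{equation}
\cE[\psi]-\cE[\psi_*]=(\psi,(H_*-\mu)\psi)+\tfrac g2\big\||\psi|^2-|\psi_*|^2\big\|^2 .
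\label{id}
\end{equation}

\section{The one-dimensional solutions}

\subsection{Solitary waves as Bloch functions}

A solution of $-\frac12\psi''+g|\psi|^2\psi=\mu\psi$ with periodic density $n=|\psi|^2$ is either a plane wave or, up to a translation, has \cite{Carr,SMKJ}
\begin{equation}
n=n_{\min}+(n_{\max}-n_{\min})\,\sn^2(bx|m),\quad
g(n_{\max}-n_{\min})=mb^2,\quad
\mu=\tfrac32gn_{\min}+\tfrac12(1+m)b^2 .
\label{sol}
\end{equation}
Here $b=jK/\pi$, and the integer $j\ge1$ is the number of notches. For $j=1$ we introduce
\begin{equation}
X=\frac{K(K-E)}{2\pi^2},\qquad Y=\frac{K[E-(1-m)K]}{2\pi^2},\qquad Z=\frac{KE}{2\pi^2},\qquad C=X-Y-Z,
\end{equation}
and the Lam\'e operator
\begin{equation}
H_m=-\tfrac12\partial_x^2+C-2D(x),\qquad D(x)=X-(X+Y)\,\sn^2(Kx/\pi|m).
\end{equation}
We write $\langle\cdot\rangle$ for the average over $x$. Then $\langle D\rangle=0$ and $D'^2=-8R(D)$, where $R(\epsilon)=(\epsilon-X)(\epsilon+Y)(\epsilon+Z)$.

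The spectrum of $H_m$ is classical \cite{WW}. It consists of a lower band $[-Z,-Y]$ and an upper band $[X,\infty)$, with eigenfunctions $\dn$, $\cn$, and $\sn$ at the edges $-Z$, $-Y$, and $X$. The quasimomentum $k$ increases from $0$ to $1/2$ across the lower band, and from $1/2$ to $\infty$ across the upper one. At energy $\epsilon$ the Bloch functions are $f$ and $f^*$, with $f(x+2\pi)=e^{2\pi ik}f(x)$. Their density, and the current $v$ of $f$, are given by
\begin{equation}
|f|^2=1-\frac{D(x)}{\epsilon},\qquad v=\frac{\partial\epsilon}{\partial k},\qquad v^2=\frac{2R(\epsilon)}{\epsilon^2}.
\label{bloch}
\end{equation}
For $m=0$ we have $H_0=-\frac12\partial_x^2-\frac18$, and the bands touch at $\epsilon=0$.

Comparison with Eq.\,(\ref{sol}) shows that the single-notch waves are precisely $\sqrt{\bar n}\,f$ and $\sqrt{\bar n}\,f^*$, taken at the upper-band energy
\begin{equation}
\epsilon=a\equiv g\bar n/2,
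\label{a}
\end{equation}
for the values of $m>0$ with $X\le a$. From Eq.\,(\ref{bc}), their velocity and angular momentum are
\begin{equation}
u=q\pm k,\qquad \ell=q\pm(k-v),
\label{ul}
\end{equation}
with $q$ an integer. The dark wave has $X=a$, which is the first of Eqs.\,(\ref{Lc}). Its peak density obeys $gn_d=2(X+Y)=\Lambda_c$.

\subsection{Deformation of the bands}

We use $\tau=\langle D^2\rangle$ in place of $m$, and denote $d/d\tau$ by a dot. At fixed $k$, the Hellmann-Feynman theorem and Eq.\,(\ref{bloch}) give $\dot\epsilon=\langle(\dot C-2\dot D)(1-D/\epsilon)\rangle$. Since $\langle D\rangle=\langle\dot D\rangle=0$ and $2\langle D\dot D\rangle=1$,
\begin{equation}
\dot\epsilon=A(\tau)+\frac1\epsilon,\qquad A=\dot C .
\label{flow}
\end{equation}
This equation holds in both bands, including their edges. It is an instance of the period-preserving deformations of Ref.\,\cite{GS}.

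To find $A$, let $w=\exp[-2\pi K(1-m)/K(m)]$, which increases from 0 to 1 with $m$. Let $\sigma(j)$ be the sum of the divisors of $j$. The Fourier series of $\sn^2$ \cite{WW} gives $D=\sum_{j\ge1}jw^{j/2}(1-w^j)^{-1}\cos jx$. Ramanujan's formula for the Eisenstein series of weight two \cite{Berndt} reads $(2K/\pi)^2(3E/K-2+m)=1-24\sum_j\sigma(j)w^j$. Therefore
\begin{equation}
\tau=\frac12\sum_{j\ge1}j\sigma(j)w^j,\qquad
C=-\frac18+3\sum_{j\ge1}\sigma(j)w^j,\qquad
A=6\,\frac{\sum_jj\sigma(j)w^j}{\sum_jj^2\sigma(j)w^j}.
\end{equation}
Thus $\tau$ increases with $m$. Moreover, $6/A$ is the mean of $j$ with the positive weights $j\sigma(j)w^j$. The derivative of this mean with respect to $\ln w$ is a variance, so
\begin{equation}
0<A\le6,\qquad \text{and $A$ decreases with $\tau$.}
\label{A}
\end{equation}
By Eq.\,(\ref{flow}), $X$ increases with $\tau$, and it ranges from $0$ to $\infty$. In particular $m_d$ is unique.

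We can now label the waves by $\ell$. Related monotonicity properties are proved by other means in Refs.\,\cite{GH,KLT}. Averaging $D''=-4R'(D)$ shows that the linear coefficient of $R$ is $-3\tau$. Hence $v^2/2=\epsilon-C-3\tau/\epsilon-XYZ/\epsilon^2$, and in the upper band
\begin{equation}
\epsilon_{kk}=\frac{\partial(v^2/2)}{\partial\epsilon}=1+\frac{3\tau}{\epsilon^2}+\frac{2XYZ}{\epsilon^3}\ge1 .
\end{equation}
At fixed $k$, Eq.\,(\ref{flow}) gives $\dot v=-v/\epsilon^2$. At the fixed energy $\epsilon=a>X$ we therefore have
\begin{equation}
\frac{dk}{d\tau}=-\frac{A+1/a}{v}<0,\qquad
\frac{d(k-v)}{d\tau}=\frac{v}{a^2}+(\epsilon_{kk}-1)\left|\frac{dk}{d\tau}\right|>0 .
\label{mono}
\end{equation}
At $m=0$, $k=v=(g\bar n+1/4)^{1/2}$. At $m=m_d$, $k=1/2$ and $v=0$. So $k-v$ increases strictly from $0$ to $1/2$. By Eq.\,(\ref{ul}), each noninteger $\ell$ belongs to exactly one single-notch wave, up to a translation and a phase, and this wave is dark for half-integer $\ell$.

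\subsection{An inequality for the bands}

Both $K$ and $E-(1-m)K$ increase with $m$. Hence $Y=\cY(X)$ for an increasing function $\cY$ with $\cY(0)=0$. We define the strictly increasing function $\Gamma(X)=X+\cY(X)$, which is the width of the gap, and note that $\Lambda_c=2\Gamma(a)$.

Consider any $H_m$ with $0\le m<1$, and a Bloch function of energy $\epsilon>0$ in its upper band. Let $\epsilon_-$ be the lowest eigenvalue of $H_m$ with the same boundary condition on $[0,2\pi]$. We claim that
\begin{equation}
\epsilon-\epsilon_-\le\Gamma(\epsilon).
\label{key}
\end{equation}

To prove this, let
\begin{equation}
F(\alpha,\beta,A)=\frac{1/\beta-A}{1/\alpha+A}.
\end{equation}
For positive arguments $F$ decreases with $\beta$ and with $A$. Let $\hat A(\alpha)$ be the value of $A$ at the $\tau$ for which $X=\alpha$. By Eq.\,(\ref{flow}), $\cY'(\alpha)=F(\alpha,\cY(\alpha),\hat A(\alpha))$.

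Suppose first that $k=\frac12+\delta$ with $0<\delta<\frac12$. Then $\epsilon_-$ is the lower-band energy at quasimomentum $\frac12-\delta$. We join the origin to the point $(\alpha,\beta)=(\epsilon,-\epsilon_-)$ by two arcs, along both of which $\alpha$ increases.

On the first arc $m=0$, and $\delta$ grows from zero to its given value. Here $\alpha=\delta(1+\delta)/2$ and $\beta=\delta(1-\delta)/2$, so that
\begin{equation}
\frac{d\beta}{d\alpha}=\frac{1-2\delta}{1+2\delta}\le\frac{1-2\delta+3\delta^3}{1+2\delta-3\delta^3}=F(\alpha,\beta,6)\le F(\alpha,\beta,\hat A(\alpha)).
\end{equation}
On the second arc $\delta$ is fixed, and $\tau$ grows from zero to its given value. Since $\alpha>X(\tau)$, Eq.\,(\ref{A}) gives $A(\tau)\ge\hat A(\alpha)$. Then Eq.\,(\ref{flow}) gives
\begin{equation}
\frac{d\beta}{d\alpha}=F(\alpha,\beta,A(\tau))\le F(\alpha,\beta,\hat A(\alpha)).
\end{equation}

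On the whole curve, therefore, $\beta-\cY(\alpha)$ decreases wherever it is positive. It tends to zero at the origin, so it is never positive. This proves $-\epsilon_-\le\cY(\epsilon)$, which is Eq.\,(\ref{key}).

For $k=1/2$ there is equality. For $k=1$ the inequality follows by continuity and reads $Z\le\cY(\epsilon)$. For $k>1$ it then follows because $-\epsilon_-\le Z$ and $\cY$ increases.

\section{The general solution}

\subsection{Reduction to a multicomponent problem}

Expand $\Phi=\sum_{i\ge0}\Psi_i(x)h_i(y)$ in the eigenfunctions of $-\nabla_y^2$, with $h_0=1$ and $\langle h_ih_j\rangle_\Omega=\delta_{ij}$. Write $\Psi=(\Psi_0,\Psi_\perp)$ and $\rho=|\Psi|^2=\langle|\Phi|^2\rangle_\Omega$. Since $\langle|\Phi|^4\rangle_\Omega\ge\rho^2$ and $\langle|\nabla_y\Phi|^2\rangle_\Omega\ge\Lambda|\Psi_\perp|^2$,
\begin{equation}
\cE[\Phi]\ge\cR[\Psi]+\tfrac12(\Lambda-\Lambda_c)N_\perp,\qquad
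\cR[\Psi]=\int_0^{2\pi}\Big(\tfrac12|\Psi'|^2+\tfrac g2\rho^2+\kappa|\Psi_\perp|^2\Big)dx,
\label{relax}
\end{equation}
with $\kappa=\Lambda_c/2=\Gamma(a)$. This is the energy of a Manakov system \cite{Man} in which all components but one are raised by $\kappa$.

Let $\Psi_\perp$ have a finite number $S\ge3$ of components, and let $\kappa\ge\Gamma(a)$. We show that every minimizer of $\cR$ at given $N$ and $\ell$ has $\Psi_\perp=0$, and that $\Psi_0$ is the wave named in Result 1. A minimizer exists, because $\cR$ is coercive and weakly lower semicontinuous on $H^1$ and the constraints are weakly continuous. For integer $\ell$ the claim follows from the Cauchy-Schwarz bound $\cR\ge N\ell^2/2+gN\bar n/2+\kappa N_\perp$, which only the plane wave saturates.

For noninteger $\ell$, $\Psi$ is not an eigenfunction of $-i\partial_x$, so the two constraints are independent. There are then Lagrange multipliers $u$ and $\mu$ such that $\psi=e^{-iux}\Psi$ satisfies
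\begin{equation}
H\psi_0=\mu\psi_0,\qquad H\psi_\perp=\mu_1\psi_\perp,\qquad H=-\tfrac12\partial_x^2+V,\quad V=g\rho,\quad \mu_1=\mu-\kappa .
\label{EL}
\end{equation}
Furthermore, the second variation
\begin{equation}
B[\zeta]=(\zeta_0,(H-\mu)\zeta_0)+(\zeta_\perp,(H-\mu_1)\zeta_\perp)+2g\int({\rm Re}\,\psi^\dagger\zeta)^2dx
\end{equation}
is nonnegative for all $\zeta\in H^1$ that obey the boundary condition in Eq.\,(\ref{bc}) and
\begin{equation}
{\rm Re}\int\psi^\dagger\zeta\,dx=0,\qquad {\rm Im}\int\psi'^\dagger\zeta\,dx=0 .
\label{con}
\end{equation}
We have $\psi_0\ne0$, since otherwise exchanging $\psi_0$ with an occupied component would lower $\cR$.

The components of $\psi_\perp$ solve the same second-order equation, so they span at most two dimensions. After a constant unitary rotation, one of them vanishes. Any $\zeta$ in that component satisfies Eq.\,(\ref{con}), so $H\ge\mu_1$. Thus, if $\psi_\perp\ne0$, then {\it $\mu_1$ is the lowest eigenvalue of $H$.}

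\subsection{A linear relation between the densities}

Assume that $\psi_\perp\neq0$, and let $n_0=|\psi_0|^2$ and $n_1=|\psi_\perp|^2$. Any product $Q$ of two solutions of $Hf=\nu f$ satisfies
\begin{equation}
Q'''=8(V-\nu)Q'+4V'Q,
\label{third}
\end{equation}
and such products span all solutions of this equation. In particular, $n_0$ and $n_1$ satisfy it with $\nu=\mu$ and $\nu=\mu_1$, respectively. Since $V=g(n_0+n_1)$, substitution shows that the periodic function
\begin{equation}
Q(x)=1+\frac g2\left[\frac{n_0(x)}{\nu-\mu}+\frac{n_1(x)}{\nu-\mu_1}\right],
\end{equation}
familiar from finite-gap theory, satisfies Eq.\,(\ref{third}) for every $\nu<\mu_1$.

Choose $x_0$ with $n_1(x_0)>0$. As $\nu$ increases from $-\infty$ to $\mu_1$, $Q(x_0)$ goes from $1$ to $-\infty$. We fix $\nu<\mu_1$ so that $Q(x_0)=0$.

Now $\mu_1$ lies in the first band of $H$. Hence $\nu$ lies below the spectrum, at its bottom, or inside the first band. In the first and third cases the Floquet multipliers differ from $\pm1$. The periodic solutions of Eq.\,(\ref{third}) are then the multiples of the product of the two Floquet solutions. These solutions are positive in the first case and carry a nonzero current in the third, so they have no zeros. At the bottom of the spectrum, the periodic solutions are the multiples of the square of the positive ground state. In every case, $Q(x_0)=0$ forces $Q\equiv0$.

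Eliminating $n_1$ from $Q\equiv0$, we obtain
\begin{equation}
V=g'n_0+{\rm const},\qquad g'=\frac{g\kappa}{\mu-\nu},\qquad 0<g'<g .
\label{lin}
\end{equation}
A linear relation between two densities is used as an ansatz in work on two-component rings \cite{SMKJ2,WZ}; here it is a consequence of minimality. It shows that $\psi_0$ is itself a plane wave or a wave of the form (\ref{sol}), with coupling $g'$ and mean density $\bar n_0<\bar n$. If $\psi_\perp=0$, the same is true with $g'=g$ and $\bar n_0=\bar n$.

\subsection{Exclusion of several notches}

Suppose that $n_0$ has $j\ge2$ notches, and let $p=2\pi/j$. We adapt Jacobi's conjugate-point argument.

We first check that the components can be chosen to be Bloch functions for the period $p$. This is clear for $\psi_0$. If $\psi_\perp\ne0$, then by Eq.\,(\ref{lin}) $H$ is a Lam\'e operator of period $p$, whose lower band covers the quasimomenta $0\le k\le j/2$. Its lowest eigenvalue $\mu_1$ has a quasimomentum $k_1\le1/2$, so it lies below the top of this band. The corresponding Bloch function $f$ has no zeros, and $|f|^2$ is an affine function of $n_0$.

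Write $\psi_\perp=cf+\tilde cf^*$ with constant vectors $c$ and $\tilde c$. If $k_1=0$, then $f$ is real and we may take $\tilde c=0$. If $k_1>0$, the phase of $f$ is not constant, and $f^2$ is multiplied by $e^{2ik_1p}\ne1$ over one period. Since $n_1$ has period $p$, its cross term $2\,{\rm Re}(\tilde c^\dagger c\,f^2)$ must vanish, so $\tilde c^\dagger c=0$. After a unitary rotation, each component of $\psi_\perp$ is thus a multiple of $f$ or of $f^*$.

Let $x_*$ be a maximum of $n_0$. Every nonzero component has a nonvanishing, stationary modulus there. Hence there are real numbers $\beta_i$ such that
\begin{equation}
\eta_i=\psi_i'-i\beta_i\psi_i
\end{equation}
vanishes at $x_*$, and therefore also at $x_*+p$. The vector $\eta$ is generated by a translation and by phase rotations of the components, so it solves the linearization of Eq.\,(\ref{EL}).

Let $\zeta=\eta$ on $[x_*,x_*+p]$, and $\zeta=0$ on the rest of the ring. Integration by parts gives $B[\zeta]=0$. Equations (\ref{con}) hold, because their integrands are $\rho'/2$ and $-\sum_i\beta_i(|\psi_i|^2)'/2$, integrated over one period. Thus $\zeta$ minimizes $B$ under the constraints. It therefore solves the linearized equation on the whole ring, with a smooth source that is a combination of $\psi$ and $i\psi'$.

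It follows that $\zeta'$ is continuous, so $\eta'(x_*)=0$ and $\eta\equiv0$. But then $n_0'=2\,{\rm Re}(\psi_0^*\eta_0)=0$, a contradiction. Hence $n_0$ is constant or has a single notch.

\subsection{Absence of transverse excitation}

Assume again that $\psi_\perp\ne0$. If $n_0$ has a single notch, then $H$ equals some $H_m$ up to a constant. By Eq.\,(\ref{a}), $\psi_0$ is its Bloch function at the energy $\epsilon=g'\bar n_0/2<a$.

If $n_0$ is constant, then so is $V$, and $\psi_0=\sqrt{n_0}\,e^{ikx}$. Here $|k|>1/2$, because $\mu$ is not the lowest eigenvalue. The variation $\zeta_0=\psi_0(\cos x-2ik\sin x)$, $\zeta_\perp=0$ satisfies Eq.\,(\ref{con}) and gives
\begin{equation}
0\le B[\zeta]=2\pi n_0\left(gn_0+\tfrac14-k^2\right).
\end{equation}
Thus $\psi_0$ is an upper-band Bloch function of $H_0$ with $\epsilon=k^2/2-1/8\le gn_0/2<a$.

In both cases $\mu_1$ is the lowest eigenvalue of $H$, and Eq.\,(\ref{key}) yields
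\begin{equation}
\kappa=\mu-\mu_1=\epsilon-\epsilon_-\le\Gamma(\epsilon)<\Gamma(a)\le\kappa ,
\end{equation}
which is impossible. Therefore $\psi_\perp=0$. Since $\ell$ is not an integer, $\Psi_0$ is not a plane wave, so it is the unique single-notch wave with this $\ell$. In particular, the minimum of $\cR$ is $e(\ell)$. By Sec.\,III\,B, this minimum depends continuously on $N$ and $\ell$.

To treat infinitely many components, we truncate $\Psi$ after $S$ of them. This increases neither $\cR$ nor $N$, so the condition $\kappa\ge\Gamma(a)$ remains true. Letting $S\to\infty$ gives $\cR\ge e(\ell)$, and Eq.\,(\ref{main}) follows from Eq.\,(\ref{relax}).

If $\Lambda\ge\Lambda_c$ and $\cE[\Phi]=e(\ell)$, we must have $\int\langle|\nabla_y\Phi|^2\rangle_\Omega\,dx=\Lambda_cN_\perp$. Then only the finitely many transverse modes with eigenvalue $\Lambda_c$ can occur in $\Psi_\perp$. So $\Psi$ is a minimizer for finite $S$, and $\Psi_\perp=0$. This proves part (a).

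For part (b), a Galilean boost allows us to take $\ell=1/2$. The one-dimensional minimizer is then the dark wave $\psi_d=\sqrt{n_d}\,\sn(Kx/\pi|m_d)$, with $u=1/2$. Consider
\begin{equation}
\psi=\gamma\,\psi_d(x)+is\,\cn(Kx/\pi|m_d)\,h_1(y),
\end{equation}
where $s$ is real and small, and $\gamma=1-O(s^2)$ fixes $N$. Since $\langle h_1\rangle_\Omega=0$, the state $e^{ix/2}\psi$ has $\ell=1/2$ exactly. The eigenvalue of $\cn$ lies below that of $\sn$ by $X+Y=\Lambda_c/2$. Equation (\ref{id}) then gives
\begin{equation}
\cE[\psi]-\cE[\psi_d]=\pi\langle\cn^2\rangle(\Lambda-\Lambda_c)s^2+O(s^4),
\end{equation}
which is negative for $\Lambda<\Lambda_c$. This completes the proof of Result 1.

Three consequences follow when $\Lambda\ge\Lambda_c$. First, by Eq.\,(\ref{mono}), the velocity of the yrast state decreases strictly from $(g\bar n+1/4)^{1/2}$ to $1/2$ as $\ell$ goes from $0$ to $1/2$. The bound of Ref.\,\cite{SMKJ} thus holds without correction at finite width. Second, if $\Lambda>\Lambda_c$, any motion that conserves $\cE$, $N$, and $\ell$ has $N_\perp\le2[\cE-e(\ell)]/(\Lambda-\Lambda_c)$ at all times. Third, every path from $\ell=0$ to $\ell=1$ passes through all intermediate values of $\ell$, and the yrast states form such a path. At any rotation velocity $u$, the lowest pass between these two currents therefore has exactly the one-dimensional height $\max_{0\le\ell\le1}[e(\ell)-u\ell N]$.

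\section{Limiting cases}

We now restore $L$, and let $\xi=(2g\bar n)^{-1/2}$ be the coherence length at the mean density. For a strip of width $W$, Result 1 requires $W\le\sqrt2\,\pi\xi_d$. For a disk, it requires a radius of at most $\sqrt2\,j'_{1,1}\xi_d\approx2.60\,\xi_d$, where $j'_{1,1}$ is the first zero of the derivative of the Bessel function $J_1$.

\subsection{Limit of large rings}

For $L\gg\xi$, both $m_d$ and $E(m_d)$ equal 1 up to exponentially small terms. Equation (\ref{Lc}) gives
\begin{equation}
\Lambda_c\approx\frac{\big(1+\sqrt{1+gNL}\,\big)^2}{L^2}=\frac1{2\xi^2}\left[1+2\sqrt2\,\frac\xi L+O\!\left(\frac{\xi^2}{L^2}\right)\right].
\end{equation}
As $L\to\infty$ we recover the critical widths of the static soliton in an infinite channel \cite{KT,AN}.

\subsection{Limit of small rings}

For $L\ll\xi$, an expansion in $m_d$ gives
\begin{equation}
\Lambda_c=\frac1{\xi^2}\left[1-\frac{L^2}{8\pi^2\xi^2}+O\!\left(\frac{L^4}{\xi^4}\right)\right].
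\end{equation}
A small ring therefore needs twice the transverse gap of a large one with the same mean density.

In this limit Eq.\,(\ref{key}) is nearly an equality for shallow waves as well as for dark ones. For $m=0$ and $L=2\pi$, both $-\epsilon_-$ and $\cY(\epsilon)$ have the expansion $\epsilon-4\epsilon^2+16\epsilon^3+O(\epsilon^4)$. This is why an exact comparison was needed in Sec.\,III\,C.

\section{A general result}

We return to $L=2\pi$ and consider
\begin{equation}
\cE[\psi]=\int\left(\tfrac12|\nabla\psi|^2+U(y)|\psi|^2\right)dx\,dy+\tfrac12(n,Gn),\qquad n=|\psi|^2 ,
\end{equation}
with at most two transverse dimensions. The trap $U\ge0$ is continuous and tends to infinity with $|y|$. Alternatively, it is bounded on a connected Lipschitz box with Dirichlet or Neumann walls. The interaction $G$ is any bounded, real, positive-semidefinite operator on $L^2$ that commutes with translations and reflections of $x$. Examples are contact repulsion and even, integrable pair potentials with a nonnegative Fourier transform.

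Equation (\ref{id}) remains valid with $H_*=-\frac12\nabla^2+U+Gn_*$, its last term being $\frac12(n-n_*,G(n-n_*))\ge0$. Hence a wave that is a ground state of its own $H_*$ is a global minimizer of $\cE[\psi]$ at fixed $N$ and $u$.

Let $\chi(y)>0$ be the minimizer among functions independent of $x$. At $u=1/2$ the function $\psi$ is antiperiodic, and the persistent currents with winding numbers 0 and 1 are $\chi e^{\mp ix/2}$. Both are global minimizers, by the preceding remark. The barrier $\cE_b$ is the infimum of the largest energy along a path that joins them at fixed $N$. Paths are continuous in the energy norm, and no symmetry is imposed on them.

We define the dark wave $\psi_d$ as a minimizer among antiperiodic functions that are odd in $x$. It exists by compactness. Replacing it by its modulus on $0<x<2\pi$, we can take it real and positive there. It solves $H_d\psi_d=\mu\psi_d$, where $H_d=-\frac12\nabla^2+U+G\psi_d^2$. Being positive, it is the lowest odd eigenfunction of $H_d$. It is a traveling wave with a nodal cross section and $u=1/2$, whatever the trap.

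Let $\epsilon_1<\epsilon_2\le\dots$ be the eigenvalues of $H_d$ on even antiperiodic functions, with real normalized eigenfunctions $\varphi_i$. These vanish at $x=\pm\pi$, and $\varphi_1>0$ in between.

\medskip\noindent{\bf Result 2.} {\it (a) We always have $\cE_b\le\cE[\psi_d]$, and equality holds if and only if $\epsilon_2\ge\mu$.

(b) In one dimension, every nodeless traveling wave with nonuniform density and winding number $q$ satisfies $|u-q|\ge1/2$.}
\medskip

We begin with the upper bound in (a). Let $\psi=\psi_r+i\psi_i$, where $\psi_r$ is odd and has the sign of $\sin(x/2)$, and $\psi_i$ is even and has the sign of $\cos(x/2)$. Either may vanish. Keeping these signs, we deform the two parts according to
\begin{equation}
\psi_r^2\to(1-s)\psi_r^2+s\chi^2\sin^2(x/2),\qquad
\psi_i^2\to(1-s)\psi_i^2+s\chi^2\cos^2(x/2),\qquad 0\le s\le1 .
\label{path}
\end{equation}
This path is continuous by dominated convergence, and it ends at $i\chi e^{-ix/2}$. The density is linear in $s$, and $\int|\nabla\sqrt n|^2$ is convex in $n$ \cite{LL}. The energy is therefore convex in $s$. Since the endpoint is a global minimizer, the energy never exceeds its initial value. The complex conjugate path joins $\psi^*$ to the other current. Taking $\psi=\psi_d$ gives $\cE_b\le\cE[\psi_d]$.

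If $\epsilon_2<\mu$, consider the arc
\begin{equation}
\psi_\theta=(1-\delta^2/N)^{1/2}\psi_d+i\delta(\varphi_1\cos\theta+\varphi_2\sin\theta),\qquad 0\le\theta\le\pi .
\end{equation}
By Eq.\,(\ref{id}), its energy is at most $\cE[\psi_d]-\delta^2(\mu-\epsilon_2)+O(\delta^4)$. Equation (\ref{path}) and its conjugate join the two ends of the arc to the two currents. For small $\delta>0$ this gives $\cE_b<\cE[\psi_d]$.

If $\epsilon_2\ge\mu$, we use a topological argument in the spirit of Hersch \cite{Hersch}. It takes the place of the reflection symmetry imposed in Ref.\,\cite{AN}, where the analog of Eq.\,(\ref{id}) is also used. For any path $\psi_s$ between the currents, let
\begin{equation}
O(s,x_0)=\int\varphi_1(x,y)\,\psi_s(x+x_0,y)\,dx\,dy .
\end{equation}
This function is continuous, and it is antiperiodic in $x_0$. At the two ends of the path it equals $c\,e^{\mp ix_0/2}$, where $c=\int\varphi_1\chi\cos(x/2)\,dx\,dy>0$.

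If $O$ had no zero, the change of its phase over $0\le x_0\le2\pi$ would be an odd multiple of $\pi$ that depends continuously on $s$. But this change is $-\pi$ at one end and $\pi$ at the other. Hence some translate of some $\psi_s$ is orthogonal to $\varphi_1$. On such states $H_d\ge\mu$, and Eq.\,(\ref{id}) gives $\cE[\psi_s]\ge\cE[\psi_d]$. This proves (a).

For contact interactions and a uniform cross section, $\epsilon_2\ge\mu$ is equivalent to $\Lambda\ge\Lambda_c$. Indeed, the lowest transversely excited even state, $\cn\cdot h_1$, has energy $\mu+(\Lambda-\Lambda_c)/2$, while the second even state independent of $y$ lies above $\mu$. In any trap the criterion holds at weak coupling, since $\epsilon_2>\epsilon_1=\mu$ when $G=0$.

To prove (b), let $\psi_*=\sqrt n\,e^{i\phi}$ be a nodeless wave with $|u-q|<1/2$. Its phase changes by $\theta=2\pi(q-u)$ around the ring, and its current $J=n\phi'$ is constant. For any $\zeta=\sqrt n\,z$ with the same boundary condition,
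\begin{equation}
(\zeta,(H_*-\mu)\zeta)=\frac12\int n\left(|z'|^2-\phi'^2|z|^2\right)dx=\frac{|J|}2\int\left(|\partial_\phi z|^2-|z|^2\right)|d\phi| .
\end{equation}
If $J=0$, the middle expression is nonnegative. If $J\ne0$, the last one applies. The allowed wave numbers of $z$ in the variable $\phi$ are $1+2\pi j/\theta$ with integer $j$, and they all have modulus at least 1 because $|\theta|<\pi$.

In either case $\psi_*$ is a ground state of $H_*$, and hence a global minimizer. On the other hand, the plane wave $\sqrt{\bar n}\,e^{i(q-u)x}$ is the nondegenerate ground state of its own operator. By Eq.\,(\ref{id}) it is the only global minimizer, up to a phase. Thus $\psi_*$ has uniform density, which proves (b). The constant $1/2$ cannot be raised, by Eq.\,(\ref{mono}).

\section{Summary and conclusions}

Within mean-field theory, the solitary waves of Ref.\,\cite{SMKJ} are the exact yrast states of a ring with a uniform cross section, at all angular momenta, if and only if $\Lambda\xi_d^2\ge1/2$. The threshold is set by the dark wave for every length of the ring. It ranges from $1/(2\xi^2)$ in large rings to $1/\xi^2$ in small ones.

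The velocity $\pi\hbar/(ML)$ does not depend on the details of the model. In one dimension it bounds from below the speed of nonuniform nodeless waves relative to their persistent current, for any positive-semidefinite interaction. In any transverse trap it is the velocity of the dark wave. At this rotation velocity, a single linear eigenvalue decides whether the dark wave is the barrier for a phase slip.

Two questions are not settled here. For a given $\ell$ that is not a half-integer, the one-dimensional wave may remain the yrast state for some $\Lambda<\Lambda_c$, and we have not determined that $\ell$-dependent threshold. In a nonuniform trap, Result 2 identifies the dark wave as the barrier, but not as an yrast state.

\end{document}
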